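\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}

\title{Abelian subvarieties of small degree in Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $n$-dimensional abelian subvariety of the Jacobian of a smooth complex curve of genus $g\geq 29n$ has degree at least $2^n$, and that equality characterizes double covers. An exponential lower bound holds as soon as $g\geq 5n/2$. We also show that a curve is a cover of small degree of a curve of positive genus whenever its Jacobian has an abelian subvariety of sufficiently small dimension and degree.
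\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that the degree of an abelian subvariety of a Jacobian grows exponentially with its dimension, as long as the dimension is at most two fifths of the genus. When the dimension is a smaller fraction of the genus, we find the least possible degree and all the curves which attain it (Theorem \ref{Main}). Our starting point is a paper of R. Auffarth and G. Codogni \cite{AC}, where abelian subvarieties of small degree are shown to force a special geometry on the theta divisor.

We work over the complex numbers. The \emph{degree} of an abelian subvariety $X$ of a principally polarized abelian variety (ppav) with theta divisor $\Theta$ is
$$\delta(X)=h^0(X,\Theta|_X).$$
If $Y$ is the complementary abelian subvariety, then $\delta(Y)=\delta(X)$, and the ppav is obtained by gluing $X$ and $Y$ along the group $X\cap Y$, which has order $\delta(X)^2$ \cite[Section 12.1]{BL}. For arbitrary ppavs every degree occurs. For the Jacobian $JC$ of a smooth connected projective curve $C$, the irreducibility of $\Theta$ says exactly that degree one does not occur for $0\neq X\neq JC$. We ask how large the degree must be, in other words how far a Jacobian is from being a product.

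Let $g$ be the genus of $C$ and suppose that $n=\dim X\leq g/2$. If $2\leq\delta(X)\leq n$, then $\Theta$ contains a translate of $Y$ by the main theorem of \cite{AC}. On the other hand, an abelian variety contained in the theta divisor of a Jacobian has dimension at most $(g-1)/2$ \cite[Proposition 3.3]{DF}. Therefore
\begin{equation}\label{linear}
\delta(X)\geq n+1 .
\end{equation}
We have not found a better general bound in the literature. We prove the following.

\begin{theorem}\label{Main}
Let $C$ be a smooth connected complex projective curve of genus $g$, and let $X\subseteq JC$ be an abelian subvariety of dimension $n\geq 1$ and degree $\delta$.
\begin{enumerate}
\item\label{sharp} If $g\geq 29n$, then $\delta\geq 2^n$. Equality holds if and only if $X=\varphi^*JB$ for a double cover $\varphi\colon C\to B$ of a curve of genus $n$.
\item\label{exp} If $g\geq 5n/2$, or if $g\geq 2n$ and the Clifford index of $C$ is at least $3n/4$, then $\delta\geq 1.01^n$.
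\item\label{simple} If $X$ is simple, $n\geq 2$ and $g\geq 10\,n\,\delta^{2/(n-1)}$, then $X\subseteq\varphi^*JB$ for a cover $\varphi\colon C\to B$ with $2\leq\deg\varphi\leq\delta^{1/n}$.
\item\label{general} If $g\geq 10\,n\,\delta^{3/n}$, then $X\cap\varphi^*JB$ has positive dimension for a cover $\varphi\colon C\to B$ with $2\leq\deg\varphi\leq\delta^{1/n}$.
\end{enumerate}
\end{theorem}

For instance, if $C$ has no morphism of degree at least $2$ onto a curve of positive genus, then item (\ref{general}) gives $\delta>(g/10n)^{n/3}$ for every $X$.

Abelian subvarieties on which $\Theta$ induces twice a principal polarization were described by G. Welters \cite{W}, see also \cite{Bor}. In item (\ref{sharp}) nothing is assumed on the type of the polarization. Item (\ref{simple}) is a Castelnuovo bound for the image of $C$ in $JC/Y$. The bounds of O. Debarre \cite[Theorem 5.1]{Deb} and of G. Pareschi and M. Popa \cite{PP} use the degree of a curve with respect to an integral polarization. For the natural polarization of $JC/Y$, Debarre's bound is of order $n\delta^2$. Here $\delta$ is replaced by its $(n-1)$-st root, and this root is the source of the exponential growth.

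The proof has two steps. The quotient $JC/Y$ carries a rational ample class of volume $n!/\delta$ which has degree only $n$ on $C$. When $\delta$ is small, this prevents the normal bundle of $C$ from being very positive, and we obtain a linear series on $C$ whose degree is small compared with its dimension. In the second step we bound the genus of the image of this series by Castelnuovo's theorem, and its ramification by a Seshadri constant.

We expect that $\delta\geq 2^n$ whenever $g>2n$, but we are not able to prove this. In particular we have no exponential bound valid for all curves when $2n\leq g<5n/2$. In Section \ref{large} we prove the expected bound for even $n$ under an additional hypothesis.

\subsection*{Relation with non-simple ppavs and the Schottky problem}
Following \cite{AC}, let $\mathcal{A}^{\delta}_{n,g-n}$ denote the locus of $g$-dimensional ppavs with an abelian subvariety of dimension $n$ and degree $\delta$. It is shown there that $\mathcal{A}^{2}_{2,g-2}$ satisfies the Andreotti--Mayer condition $\dim\operatorname{Sing}(\Theta)\geq g-4$ and yet contains no Jacobian of a smooth curve. Theorem \ref{Main} determines the first $\delta$ for which Jacobians appear.

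\begin{corollary}
Let $g\geq 29n$. For $\delta<2^n$, the locus $\mathcal{A}^{\delta}_{n,g-n}$ contains no Jacobian of a smooth curve. For $\delta=2^n$, the Jacobians it contains are exactly those of the double covers of curves of genus $n$.
\end{corollary}

Passing to complements, we get a numerical characterization of Prym varieties. An abelian subvariety of $JC$ of codimension $n$, with $1\leq n\leq g/29$, is the Prym variety of an involution of $C$ if and only if its degree is at most $2^n$.

\section{Proof of the main theorem}

We begin by translating the problem to the quotient $JC/Y$. We then prove the two main estimates, deduce items (\ref{sharp}), (\ref{simple}) and (\ref{general}), and finally prove item (\ref{exp}).

For an ample rational class $h$ on an abelian variety of dimension $b$, put $\chi(h)=h^b/b!$. This is the volume for the flat metric defined by $h$. Let $\theta$ be the class of $\Theta$, so that $\delta(X)=\chi(\theta|_X)$, with the convention $\delta(0)=1$.

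Let $Y$ be the complement of $X$ and let $\pi\colon JC\to A:=JC/Y$ be the projection. Let
$$f\colon C\longrightarrow A$$
be the composition of $\pi$ with an Abel--Jacobi map. We view $W=H^0(A,\Omega^1_A)$ as an $n$-dimensional subspace of $H^0(C,\omega_C)$. Let $h$ be the ample rational class on $A$ whose pull-back by the isogeny $\pi|_X$ is $\theta|_X$. Since $T_0X$ and $T_0Y$ are orthogonal, $h$ defines the quotient metric on $A$. By Fubini's theorem, for every abelian subvariety $Y_1\supseteq Y$ of $JC$,
\begin{equation}\label{fubini}
\chi(h|_{Y_1/Y})=\delta(Y_1)/\delta(Y).
\end{equation}
In particular $\chi(h)=1/\delta$.

\begin{lemma}\label{basic}
We have $\deg f^*h=n$, and the sum map $C^{(n)}\to A$ has degree $\delta$. If $f$ factors through a cover $\varphi\colon C\to B$, then $(\deg\varphi)^n$ divides $\delta$ and $X\subseteq\varphi^*JB$.
\end{lemma}

\begin{proof}
In unitary coordinates adapted to $T_0X\oplus T_0Y$ we can write $\theta=\eta_1+\dots+\eta_g$ and $\pi^*h=\eta_1+\dots+\eta_n$, where $\eta_i^2=0$ and $\int\eta_1\cdots\eta_g=1$. By Poincar\'e's formula, the degree of $(\pi^*h)^j$ on $C^{(j)}$ is
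$$(\pi^*h)^j\cdot\frac{\theta^{g-j}}{(g-j)!}=\frac{n!}{(n-j)!}\qquad(1\leq j\leq n).$$
The cases $j=1$ and $j=n$ give the first two claims, as $h^n=n!/\delta$.

If $f$ factors through $\varphi$, the sum map factors through $C^{(n)}\to B^{(n)}$, which has degree $(\deg\varphi)^n$. Moreover $\ker\Nm_\varphi\subseteq Y$, and taking complements gives $X\subseteq\varphi^*JB$.
\end{proof}

Our first estimate comes from counting sections by their order of vanishing along $f(C)$. This way of using the positivity of a normal bundle goes back to R. Hartshorne \cite{Har}, and underlies the algebraicity theorems of J.-B. Bost \cite{Bost} and of F. Bogomolov and M. McQuillan \cite{BM}.

\begin{proposition}\label{series}
If $n\geq 2$, then $C$ carries a base-point-free linear series of dimension $r$ and degree $\lambda r$, where $1\leq r\leq n-1$ and
$$\lambda^{n-1}\leq\frac{n^n}{n!}\,\delta .$$
\end{proposition}

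\begin{proof}
Let $M$ be the kernel of the evaluation map $W\otimes\cO_C\to\omega_C$. It is a subbundle of $W\otimes\cO_C$ of rank $n-1$, and $H^0(C,M)=0$. Let $F\subseteq M$ be the first step of its Harder--Narasimhan filtration. Call $r$ its rank and $-\lambda=\mu_{\max}(M)$ its slope.

The bundle $E=(W\otimes\cO_C)/F$ has rank $n-r$ and degree $\lambda r$. It is generated by $W$, which injects into $H^0(C,E)$ because $H^0(C,F)=0$. Since $C$ is a curve, a general subspace $W'\subseteq W$ of dimension $n-r-1$ gives an exact sequence
$$0\longrightarrow W'\otimes\cO_C\longrightarrow E\longrightarrow\det E\longrightarrow 0 .$$
Thus $W/W'$ injects into $H^0(C,\det E)$ and generates $\det E$. This is the required series. In particular $\lambda\geq 1$.

We now bound $\lambda$. Take $k$ large and divisible, and let $L$ be a line bundle on $A$ of class $kh$. Let $V_j\subseteq H^0(A,L)$ be the space of sections vanishing to order at least $j$ at every point of $f(C)$. The Taylor coefficient of order $j$ defines an injection
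$$V_j/V_{j+1}\hookrightarrow H^0(C,\Sym^jW\otimes f^*L).$$
For general $p\in C$ the fiber $M_p$ is the conormal space of $f(C)$ at $f(p)$. Hence the image lies in $H^0(C,\Sym^jM\otimes f^*L)$.

In characteristic zero $\mu_{\max}(\Sym^jM)=-j\lambda$, since tensor products of semistable bundles are semistable \cite[Section 6.4]{Laz2}. Also $\deg f^*L=kn$. A bundle $G$ on $C$ has no sections if $\mu_{\max}(G)<0$. Otherwise, twisting down by $\lfloor\mu_{\max}(G)\rfloor+1$ points shows that $h^0(G)\leq(\mu_{\max}(G)+1)\rk G$. Since $\bigcap_jV_j=0$, we obtain
$$\frac{k^n}{\delta}=h^0(A,L)\leq\sum_{0\leq j\leq kn/\lambda}\binom{j+n-2}{n-2}(kn-j\lambda+1)=\frac{(kn)^n}{n!\,\lambda^{n-1}}+O(k^{n-1}).$$
Letting $k$ go to infinity proves the claim.
\end{proof}

We fix some notation for this series. Let $B$ be the normalization of the image of $C$ in $\mathbb{P}^r$, let $\gamma$ be its genus, and let $d$ be the degree of $C\to B$. The image is non-degenerate of degree $\ell=\lambda r/d\geq r$, so $d\leq\lambda$. If $r=1$, then $\gamma=0$. If $r\geq 2$, Castelnuovo's bound \cite[Section III.2]{ACGH} reads
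\begin{equation}\label{castelnuovo}
\gamma\leq\sum_{j\geq 1}\max\{0,\ \ell-1-j(r-1)\}\leq\frac{(\ell-1)^2}{2(r-1)},
\end{equation}
and $r^2/(r-1)\leq r+2\leq n+1$. Hence in all cases
\begin{equation}\label{crude}
d\gamma\leq\frac{\lambda^2(n+1)}{2d}.
\end{equation}
If $\lambda<2d$, then $\ell<2r$ and the series on $B$ is non-special by Clifford's theorem. Riemann--Roch then gives $\gamma\leq\ell-r$, that is,
\begin{equation}\label{nonspecial}
d\gamma\leq(\lambda-d)\,r\qquad\text{if }\lambda<2d .
\end{equation}

To bound the ramification of $C\to B$ we use the following notion, which is modeled on semistability for Euclidean lattices \cite{Gr}.

\begin{definition}
Put $c(X)=\delta(X)^{1/\dim X}$. We say that $X$ is \emph{semistable} if $c(X_1)\geq c(X)$ for every non-zero abelian subvariety $X_1\subseteq X$.
\end{definition}

Simple abelian subvarieties are semistable. Since degrees are positive integers, any $X$ contains a non-zero $X_1$ for which $c(X_1)$ is minimal, and such an $X_1$ is semistable.

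Set $\kappa_n=n/(n!)^{1/n}$. This is the geometric mean of $1$ and the numbers $(1+1/j)^j$ for $1\leq j\leq n-1$. So $\kappa_n$ increases with $n$, and $\kappa_n^n\leq\e^{n-1}$. The next lemma is a variant of results of M. Nakamaye \cite{Nak} and R. Ohta \cite{Oh} on Seshadri constants. We include a proof.

\begin{lemma}\label{seshadri}
Let $X$ be semistable and $c=c(X)$. For every irreducible curve $R\subseteq A$ through the origin, $\mult_0R\leq\kappa_n\,c\,(h\cdot R)$.
\end{lemma}

\begin{proof}
Let $A'=Y_1/Y$ be the abelian subvariety generated by $R$, and let $b$ be its dimension. The complement $X_1$ of $Y_1$ lies in $X$ and has dimension $n-b$. By \eqref{fubini} and semistability,
$$\chi(h|_{A'})=\delta(X_1)/\delta(X)\geq c^{-b}.$$
Counting conditions, for $k$ large and divisible we find an effective divisor $D$ on $A'$ of class $kh|_{A'}$ with $\mult_0D\geq k\,(b!)^{1/b}/c-O(1)$.

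Put $t=(h\cdot R)/\mult_0R$. Let $x\in A'$, and let $a$ be the least multiplicity of $D$ at a point of $x+R$. The derivatives of order $a$ of local equations of $D$, taken along invariant vector fields, restrict to global sections of $\cO(D)$ on $x+R$. One of these sections is non-zero, and the corresponding derivative has multiplicity at least $\mult_xD-a$ at $x$. Hence $(\mult_xD-a)\mult_0R\leq k\,(h\cdot R)$, and so
$$\mult_{x+y}D\geq\mult_xD-kt\qquad\text{for all }x\in A',\ y\in R .$$
Every point of $A'$ is a sum of $b$ points of $R$. Applying this to a point outside $D$, we get $\mult_0D\leq bkt$. Letting $k$ go to infinity gives $t\geq 1/(\kappa_bc)\geq 1/(\kappa_nc)$.
\end{proof}

We apply this to the curve of pairs of points lying in a common fiber of a cover. For covers of $\mathbb{P}^1$, this curve was used by R. Lazarsfeld \cite{Laz1} to bound Seshadri constants of Jacobians from above.

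\begin{proposition}\label{ramification}
Let $X$ be semistable, let $c=c(X)$, and assume that $f$ is birational onto its image. Then the ramification divisor of any cover $C\to B$ of degree $d$ has degree $\rho\leq 2\kappa_n\,c\,d\,n$.
\end{proposition}

\begin{proof}
Write $C\times_BC=\Delta+R$ as a reduced divisor on $C\times C$, where $\Delta$ is the diagonal. Then $R\cdot\Delta=\rho$. Let $\sigma\colon C\times C\to A$ be the map $\sigma(p,q)=f(p)-f(q)$.

Let $R_i$ be a component of $R$ which meets $\Delta$. Then $\sigma(R_i)$ contains $0$, and it is a curve because $f$ is birational. On the normalization of $R_i$, the scheme-theoretic preimage of $0$ has degree $\deg(R_i\to\sigma(R_i))\cdot\mult_0\sigma(R_i)$, and it contains the pull-back of $\Delta$. Lemma \ref{seshadri} therefore gives $R_i\cdot\Delta\leq\kappa_nc\,(\sigma^*h\cdot R_i)$. This also holds for the components disjoint from $\Delta$, since $\sigma^*h$ is nef. Thus $\rho\leq\kappa_nc\,(\sigma^*h\cdot R)$.

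It remains to prove that $\sigma^*h\cdot R\leq 2dn$. Over a small disc in $B$ without branch points, let $p_1,\dots,p_d$ be the local sections of the cover, and let $v_i\in T_0A$ be the derivative of $f\circ p_i$. For the flat metric of $h$ we have
$$\sum_{i\neq j}|v_i-v_j|^2=2d\sum_i|v_i|^2-2\Big|\sum_iv_i\Big|^2\leq 2d\sum_i|v_i|^2 .$$
Integrating over $B$ gives $\sigma^*h\cdot R\leq 2d\deg f^*h=2dn$.
\end{proof}

The two estimates together bound the genus.

\begin{proposition}\label{genus}
Let $X$ be semistable and assume that $f$ is birational onto its image.
\begin{enumerate}
\item[(a)] If $n=1$ then $g=1$, and if $n=2$ then $g\leq\delta+1$.
\item[(b)] If $n\geq 2$, then $g<10\,n\,\delta^{2/(n-1)}$.
\item[(c)] If $\delta\leq 2^n$, then $g<29n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $n=1$ is clear. If $n=2$, then $f(C)^2$ is the degree of the sum map $C\times C\to A$, which is $2\delta$. So (a) follows from adjunction.

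For $n\geq 2$ we use the series of Proposition \ref{series}, with the notation fixed after it. Put $c=c(X)$. The Riemann--Hurwitz formula and Proposition \ref{ramification} give
\begin{equation}\label{hurwitz}
g\leq d\gamma+\kappa_n\,c\,d\,n .
\end{equation}

To prove (b), put $\Lambda=\e\,\delta^{1/(n-1)}$. Then $1\leq d\leq\lambda\leq\Lambda$ and $\kappa_nc\leq\Lambda$. Since $n+1\leq 3n/2$, inequalities \eqref{crude} and \eqref{hurwitz} give
$$g\leq\Big(\frac{3\Lambda^2}{4d}+\Lambda d\Big)n .$$
The right hand side is convex in $d$, and on $[1,\Lambda]$ it is largest at $d=\Lambda$. Hence
$$g\leq\big(\Lambda^2+\tfrac34\Lambda\big)n\leq\big(\e^2+\tfrac34\e\big)\,n\,\delta^{2/(n-1)}<10\,n\,\delta^{2/(n-1)} .$$

To prove (c) we may assume $n\geq 3$, by (a). The numbers $a_n=2^nn^n/n!$ satisfy $a_3=36$ and $a_{n+1}/a_n<2\e<6$. By Proposition \ref{series} we have $\lambda\leq 6$, and $\lambda<6$ unless $n=3$. Moreover $\kappa_nc<2\e$. There are four cases.
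\begin{itemize}
\item If $d=1$, then $g=\gamma\leq 18(n+1)\leq 24n$ by \eqref{crude}.
\item If $d=2$ or $3$, then $g\leq(24/d+2\e d)n<25n$ by \eqref{crude} and \eqref{hurwitz}.
\item If $d=4$ or $5$, then $g\leq(6-d+2\e d)n<29n$ by \eqref{nonspecial} and \eqref{hurwitz}.
\item If $d=6$, then $\lambda=6$, so $n=3$, and $\gamma=0$ by \eqref{nonspecial}. Since $\kappa_3<2$, inequality \eqref{hurwitz} gives $g<24n$.\qedhere
\end{itemize}
\end{proof}

We can now prove item (\ref{sharp}) of Theorem \ref{Main}. Suppose that $g\geq 29n$ and $\delta\leq 2^n$. Choose a non-zero $X_1\subseteq X$ with $c(X_1)$ minimal, so that $X_1$ is semistable and $c(X_1)\leq c(X)\leq 2$. Let $f_1$ be the map attached to $X_1$. By Proposition \ref{genus}(c), $f_1$ is not birational onto its image, and Lemma \ref{basic} gives $c(X_1)\geq 2$. Therefore $\delta=2^n$, and we may take $X_1=X$.

Let $\varphi\colon C\to B$ be the map to the normalization of $f(C)$. By Lemma \ref{basic} it has degree $2$, and $B^{(n)}\to A$ is birational. So $A$ is the Albanese variety of $B^{(n)}$, which is $JB$. Thus $B$ has genus $n$, and the inclusion $X\subseteq\varphi^*JB$ is an equality. Conversely, let $\varphi$ be a double cover of a curve $B$ of genus $n$. It is ramified since $g\geq 2n$, so $\varphi^*$ is injective and $\Theta$ induces twice the principal polarization on $JB$ \cite[Proposition 11.4.3 and Lemma 12.3.1]{BL}. Hence $\varphi^*JB$ has degree $2^n$.

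Item (\ref{simple}) follows from Proposition \ref{genus}(b) and Lemma \ref{basic}. The same proof works for every semistable $X$.

For item (\ref{general}), choose $X_1$ as above, and put $n_1=\dim X_1$ and $c_1=c(X_1)\leq\delta^{1/n}$. Suppose that $f_1$ is birational onto its image. Then $g<10\,n_1c_1^3$, by Proposition \ref{genus}(a) if $n_1\leq 2$, and by Proposition \ref{genus}(b) if $n_1\geq 3$. This contradicts the hypothesis. So $f_1$ factors through a cover of degree at least $2$, and we conclude by Lemma \ref{basic} applied to $X_1$.

\medskip

For item (\ref{exp}) the bound of Proposition \ref{ramification} is too weak. We replace it by a direct count for double covers.

\begin{lemma}\label{double}
Assume that $g\geq 5n/2$ and that there is a double cover $\varphi\colon C\to B$ of a curve of genus $\gamma\leq 3n/8$. Then, with $k=\lfloor 5n/8\rfloor$,
$$\delta\geq\frac{1}{2^n}\Big(\frac45\Big)^k\binom{2k}{k}.$$
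\end{lemma}

\begin{proof}
The cover has $2g+2-4\gamma>0$ ramification points. Its Prym variety $P$ is the complement of $\varphi^*JB$, so $\delta(P)=2^\gamma$. Let $X_1$ be the identity component of $X\cap P$. Its dimension satisfies $n_1\geq n-\gamma\geq 5n/8$.

The isogeny $X/X_1\to(X+P)/P$ does not increase lengths for the quotient metrics. Comparing volumes, we get
$$\delta(X+P)/\delta(P)\leq\delta(X)/\delta(X_1).$$
The complement of $X+P$ has dimension $\gamma-n+n_1$ and lies in $\varphi^*JB$, where the polarization is divisible by $2$. So $\delta(X+P)\geq 2^{\gamma-n+n_1}$, and
\begin{equation}\label{reduction}
2^n\delta\geq 2^{n_1}\delta(X_1).
\end{equation}

Let $f_1\colon C\to A_1$ and $W_1$ be the map and the space of forms attached to $X_1$, with a ramification point as base point. Since $\varphi^*JB$ maps to zero in $A_1$, all ramification points map to the $2$-torsion $A_1[2]$. The forms in $W_1$ are anti-invariant, so their divisors are the pull-backs of the divisors of a linear series of degree $g-1$ on $B$.

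Let $U\subseteq W_1$ be a subspace of dimension $s\geq 1$. By Clifford's theorem and Riemann--Roch, the moving part of the corresponding series on $B$ has degree at least $s-1+\min\{s-1,\gamma\}$. So the number of ramification points which are not base points of $U$ is at least
$$g+2-4\gamma+s+\min\{s-1,\gamma\}\ \geq\ N_s:=n+s+\min\{s,3n/8\}.$$
Here we used that the left hand side decreases with $\gamma$.

Choosing the points one at a time, we find at least $N_1\cdots N_{n_1}/n_1!$ sets of $n_1$ ramification points which impose independent conditions on $W_1$. The sum map $C^{(n_1)}\to A_1$ is \'etale at each of them and sends it into $A_1[2]$. By Lemma \ref{basic}, a fiber contains at most $\delta(X_1)$ points where the map is \'etale. Hence $4^{n_1}\delta(X_1)\geq N_1\cdots N_{n_1}/n_1!$, and \eqref{reduction} gives
$$2^n\delta\geq\prod_{s=1}^{n_1}\frac{N_s}{2s}.$$
Every factor is at least $1$, because $s\leq n$. For $s\leq k$ we have $n\geq 8k/5$ and $\min\{s,3n/8\}\geq 3s/5$, so that $N_s\geq\frac85(k+s)$. The first $k$ factors give the claim.
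\end{proof}

We now prove item (\ref{exp}). For $n<200$ it follows from \eqref{linear}, since $n+1\geq 1.01^n$ in that range. Suppose that $n\geq 200$ and $\delta<1.01^n$. Since $n!\geq\sqrt{2\pi n}\,(n/\e)^n$, the series of Proposition \ref{series} has
$$\lambda<1.01\,\e<11/4 .$$
If $g\geq 2n$, its line bundle has $h^1\geq g-\lambda r+r\geq 2$. So the Clifford index of $C$ is at most $\lambda r-2r<3n/4$. This settles the second case of item (\ref{exp}), and we may assume $g\geq 5n/2$. Note that $d\leq\lambda$ forces $d\leq 2$.

Suppose that $d=1$, so that $g=\gamma$ and $r\geq 2$. If $r\leq 7$, then $\ell\leq 19$, and \eqref{castelnuovo} gives $g\leq 162$, which is absurd. If $r\geq 8$, only the terms $j=1,2$ can contribute to the sum in \eqref{castelnuovo}. Then
$$g\leq\frac{7r}{4}+\frac{3r}{4}+1<\frac{5n}{2},$$
again a contradiction.

Therefore $d=2$, and $\gamma<3n/8$ by \eqref{nonspecial}. We apply Lemma \ref{double}, using $\binom{2k}{k}\geq 4^k/(2\sqrt{k})$ and $(16/5)^{5/8}/2>1.034$. This gives
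$$\delta\geq\frac{1.034^n}{6.4\sqrt n}.$$
For $n\geq 200$ the right hand side exceeds $1.01^n$. This contradiction completes the proof of Theorem \ref{Main}.

\begin{example}
The inequality $\delta\geq 2^n$ can fail when $g=2n$. A smooth curve in the polarization of a $(1,3)$-polarized abelian surface has genus $4$, and its Jacobian contains an abelian surface of degree $3$.

When $g=2n+1$ there are more cases of equality than in item (\ref{sharp}), since the Prym variety of an \'etale double cover has dimension $n$ and degree $2^n$.

Finally, the bound on $\mu_{\max}(M)$ in the proof of Proposition \ref{series} cannot be improved in general. It says that $\lambda^{n-1}h^n\leq(\deg f^*h)^n$. This is an equality when $C$ is a smooth complete intersection of $n-1$ divisors of one very ample linear system on $A$.
\end{example}

\subsection{Abelian subvarieties of large dimension}\label{large}
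We end with evidence that $g>2n$ is the right range for the bound $2^n$. The argument is independent of the previous ones, and is a form of the double point formula.

\begin{proposition}
Let $n=2k$, and assume that the sum map $u\colon C^{(k)}\to A$ is unramified. Then
$$\delta\geq\frac{(g-1)(g-3)\cdots(g-n+1)}{(n-1)(n-3)\cdots 1}.$$
The right hand side equals $2^n$ for $g=2n+1$. In particular $\delta\geq 2^n$ whenever $g>2n$.
\end{proposition}

\begin{proof}
Put $Z=C^{(k)}$, and define $v\colon Z\times Z\to A$ by $v(D,E)=u(D)-u(E)$. Multiplication by $-1$ acts trivially on the even cohomology of $A$. So $v$ has the same degree as the sum map $Z\times Z\to A$, namely $\binom{2k}{k}\delta$.

Since $u$ is unramified, the diagonal is a connected component of the scheme $v^{-1}(0)$. Each connected component contributes non-negatively to the degree of $v$, because the normal bundle of $0$ in $A$ is trivial. The diagonal contributes $\int_Zc(T_Z)^{-1}$, where $c(T_Z)$ denotes the total Chern class \cite[Sections 9.1 and 12.2]{Ful}.

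Let $x$ be the class of $p+C^{(k-1)}$ in $Z$. Then $c(T_Z)=(1+x)^{k-g+1}\exp(-\theta/(1+x))$ and $x^{k-i}\theta^i=g!/(g-i)!$ by \cite[Chapters VII and VIII]{ACGH}. Therefore
$$\binom{2k}{k}\delta\ \geq\ \sum_{i=0}^k\binom gi\binom{g-k-1-i}{k-i}.$$
This sum is the coefficient of $t^k$ in $(1+t)^g(1-t)^{2k-g}$. Write it as a residue and substitute $z=t/(1-t)^2$. It becomes the coefficient of $z^k$ in $(1+4z)^{(g-1)/2}$, which is $4^k\binom{(g-1)/2}{k}$. Dividing by $\binom{2k}{k}$ gives the stated bound. For $g=4k+1$ the quotient is $4^k=2^n$.
\end{proof}

Several questions remain. Does $\delta\geq 2^n$ hold for every abelian subvariety of a Jacobian with $2n<g$, and what are the cases of equality when $g$ is close to $2n$? Does Theorem \ref{Main} hold in positive characteristic? Our proof of Proposition \ref{series} does not apply there, because symmetric powers of semistable bundles need not be semistable.

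\end{document}
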